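# Subspace embeddings below the sparsity trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherapanamjeri, Silwal, Woodruff and Zhou compute a constant-distortion subspace embedding of $A\in\mathbb R^{n\times d}$ with $O(d)$ rows in time $O(\mathrm{nnz}(A)/\alpha)+d^{2+\alpha}\,\mathrm{polylog}\,d$. The recent proof of the Nelson–Nguyen conjecture gives time $O(\mathrm{nnz}(A)\log d+d^2)$. We improve these bounds with oblivious embeddings that have $O(d)$ rows and any fixed distortion $1+\varepsilon$. For all real inputs we obtain time $(\mathrm{nnz}(A)\sqrt{\log d}+d^2)(\log\log d)^{O(1)}$. For polynomially bounded integer inputs we obtain $\mathrm{nnz}(A)(\log\log d)^{O(1)}+d^{2+o(1)}$. For dense real inputs we obtain both $O(nd\log\log d)$ and $O(nd)+d^{2+o(1)}$; the last bound has no trade-off parameter.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$ with $n\ge d$. A matrix $\Pi$ is an *$\varepsilon$-embedding* for $A$ if
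$$(1-\varepsilon)\|Ax\|^2\le\|\Pi Ax\|^2\le(1+\varepsilon)\|Ax\|^2\quad\text{for all }x.$$
A random $\Pi$ is *oblivious* if its distribution does not depend on $A$. We ask how quickly $\Pi A$ can be computed when $\Pi$ has the optimal number $O(d)$ of rows.

### Previous results

- The main theorem of Cherapanamjeri, Silwal, Woodruff and Zhou [1, Theorem 1.1] gives constant distortion, for any $\alpha>0$, in time
$$O(\mathrm{nnz}(A)/\alpha)+d^{2+\alpha}\,\mathrm{polylog}\,d.\tag{1}$$
Chenakkod, Dereziński, Dong and Rudelson [2, Theorem 1.4] achieved this time obliviously.
- After progress by Chenakkod, Dereziński and Dong [3], Heidary [4] proved the Nelson–Nguyen conjecture [5]: $O(d/\varepsilon^2)$ rows and $O(\varepsilon^{-1}\log d)$ nonzeros per column suffice. For fixed $\varepsilon$ this gives time $O(\mathrm{nnz}(A)\log d+d^2)$.
- Yang [6] obtained $O(d/\varepsilon^2)$ rows from two Hadamard transforms, at cost $O(n\log n)$ per column.
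- Beretta et al. [7] showed that $O(\sqrt{\log d})$ nonzeros per column suffice for a constant-factor *lower* bound on $\|\Pi Ax\|$. At that sparsity the upper bound fails.

Sparser matrices cannot help much. A two-sided oblivious embedding with $O(d)$ rows needs $\Omega(\log d/\log\log d)$ nonzeros per column [8]. We show that the running time per nonzero of $A$ can be far smaller than this.

### New results

We use a RAM with unit-cost real arithmetic, and never round a real number or read its bits. Integer words have $\Theta(\log(nd))$ bits. Standard word operations and random choices have unit cost. A sparse input is a list of its nonzero entries, with zero rows removed. When $\varepsilon$ is fixed, constants in running times may depend on it, and $d$ is sufficiently large.

**Theorem 1 (arbitrary sparsity).** Fix $\varepsilon\in(0,1/2)$. There is an oblivious $\Pi$ with $O(d/\varepsilon^2)$ rows that is an $\varepsilon$-embedding for any given $A$ with probability at least $1-2/d$. Moreover:

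**(a)** For every real $A$, the product $\Pi A$ can be computed in time
$$\big(\mathrm{nnz}(A)\sqrt{\log d}+d^2\big)(\log\log d)^{O(1)}.$$

**(b)** If $A$ has integer entries of magnitude $d^{O(1)}$, then $\Pi A$ can be computed exactly, up to a known global scalar, in
$$\mathrm{nnz}(A)(\log\log d)^{O(1)}+d^2\,2^{(\log\log d)^{O(1)}}$$
word operations.

**Theorem 2 (dense inputs).**

**(a)** Let $\varepsilon,\delta\in(0,1/2)$ and $\Lambda=\lceil\ln(d/(\varepsilon\delta))\rceil$. There is an oblivious $\varepsilon$-embedding with failure probability $\delta$ and $O((d+\Lambda^3)/\varepsilon^2)$ rows that can be applied to a vector in time $O(n\log(\Lambda/\varepsilon))$.

**(b)** Fix $\varepsilon\in(0,1/2)$. There is an oblivious $\varepsilon$-embedding with failure probability $o(1)$ and $O(d/\varepsilon^2)$ rows that can be applied to a vector using
$$(2+o(1))\,n+d^{\,1+O((\log\log d)^{-1/4})}$$
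arithmetic operations, and proportional time.

Sampling and preprocessing fit within the time for computing $\Pi A$. Some steps are Las Vegas constructions that are independent of $A$ and take expected time $d^{o(1)}$.

The table compares the bounds for fixed $\varepsilon$. Here $\ell=\log\log d$ and $C$ is a large constant.

| Input | Best previous bound | This paper |
|---|---|---|
| real | $O(\mathrm{nnz}\cdot\log d/\ell)+d^2\,\mathrm{polylog}\,d$ | $(\mathrm{nnz}\cdot\sqrt{\log d}+d^2)\,\ell^{O(1)}$ |
| integer | $O(\mathrm{nnz}\cdot\log d/\ell^C)+d^2 2^{O(\ell^C)}$ | $\mathrm{nnz}\cdot\ell^{O(1)}+d^2 2^{O(\ell^C)}$ |
| dense | $O(nd\log d)$ | $O(nd\log\log d)$ |
| dense | $O(nd/\alpha)+d^{2+\alpha}\,\mathrm{polylog}\,d$ | $O(nd)+d^{2+o(1)}$ |

We do not reach $O(\mathrm{nnz}(A))+d^{2+o(1)}$ for sparse inputs. Theorem 1 improves (1) only for subconstant $\alpha$, since (1) is already linear when $\mathrm{nnz}(A)\ge d^{2+\Omega(1)}$. We claim no improvement for the applications in [1] that pay $d^\omega$ for a factorization. Apart from Theorem 2(a), the algorithms are of asymptotic interest only.

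### Notation and standard tools

Put $L=\lceil\ln d\rceil$. The matrix $U\in\mathbb R^{n\times d}$ has orthonormal columns whose span contains the range of $A$. Its rows are $u_i^T$, so $\sum_i u_iu_i^T=I$. It suffices to prove $\|(\Pi U)^T\Pi U-I\|\le\varepsilon$. Random signs are independent and uniform.

**(T1) Matrix Chernoff [9].** Let $X_i\succeq0$ be independent $m\times m$ matrices with $\|X_i\|\le R$ and $\|\sum\mathbb EX_i\|\le\mu$. For $s\ge e\mu$,
$$\Pr\big[\|\textstyle\sum X_i\|\ge s\big]\le m(e\mu/s)^{s/R}.$$

**(T2) Sign series [9].** For fixed $m_1\times m_2$ matrices $B_i$, let $v=\max(\|\sum B_iB_i^T\|,\|\sum B_i^TB_i\|)$. Then
$$\Pr\big[\|\textstyle\sum\sigma_iB_i\|\ge s\big]\le(m_1+m_2)e^{-s^2/(2v)}.$$
Hence the largest squared norm among $M$ such series has expectation $O(v\log(M(m_1+m_2)))$.

**(T3) Hanson–Wright [10].** For a square matrix $T$ and a random sign vector $\sigma$, with probability at least $1-2e^{-\tau}$,
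$$|\sigma^TT\sigma-\operatorname{tr}T|=O(\sqrt\tau\|T\|_F+\tau\|T\|).$$

**(T4) CountSketch [5, 11].** Adding each coordinate, with a random sign, to a random one of $O(d^2/(\varepsilon^2\delta))$ buckets gives an $\varepsilon$-embedding with probability at least $1-\delta$.

## 2. The embedding of Theorem 1

Let $M=\lceil d/L\rceil$ and $k=\lceil3000L/\varepsilon^2\rceil$. For each $i\in[n]$, independently choose a uniform block $h(i)\in[M]$ and a uniform $g_i\in\{\pm1\}^k$. Column $i$ of $\Pi$ is
$$k^{-1/2}\,e_{h(i)}\otimes g_i.$$
There are $Mk=O(d/\varepsilon^2)$ rows. Columns in the same block have the same support, which is what will make fast multiplication possible.

We bound moments using creation and annihilation operators, following Heidary's method [4].

Given finitely many random signs $\sigma_\alpha$, write a vector-valued function of them as $\psi=\sum_S\psi_S\sigma_S$, where $\sigma_S=\prod_{\alpha\in S}\sigma_\alpha$. We use the $L^2$ norm, so $\|\psi\|^2=\sum_S\|\psi_S\|^2$. Define $a_\alpha\sigma_S=\sigma_{S\setminus\alpha}$ if $\alpha\in S$, and $a_\alpha\sigma_S=0$ otherwise. The following facts are immediate:

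- Multiplication by $\sigma_\alpha$ equals $a_\alpha+a_\alpha^*$.
- $a_\alpha a_\beta^*=a_\beta^*a_\alpha$ for $\alpha\ne\beta$, and $a_\alpha a_\alpha^*=1-a_\alpha^*a_\alpha$.
- $\sum_\alpha\|a_\alpha\psi\|^2\le p\|\psi\|^2$ if $\psi$ has degree at most $p$.

**Lemma 3.** Suppose matrices $Y_\alpha$ satisfy, for all families of vectors $z_\alpha$,
$$\Big|\sum_{\alpha,\beta}\langle Y_\alpha z_\beta,Y_\beta z_\alpha\rangle\Big|\le\sum_\alpha\|z_\alpha\|^2.\tag{2}$$
Then every $\psi$ of degree at most $p$ satisfies
$$\Big|\,\big\|\sum_\alpha Y_\alpha a_\alpha^*\psi\big\|^2-\sum_\alpha\|Y_\alpha\psi\|^2\Big|\le3p\|\psi\|^2.$$

*Proof.* The commutation rules give
$$\Big\|\sum_\alpha Y_\alpha a_\alpha^*\psi\Big\|^2=\sum_\alpha\|Y_\alpha\psi\|^2+\sum_{\alpha,\beta}\langle Y_\alpha a_\beta\psi,Y_\beta a_\alpha\psi\rangle-2\sum_\alpha\|Y_\alpha a_\alpha\psi\|^2.$$
Applying (2) pointwise with $z_\alpha=a_\alpha\psi$ bounds the middle sum in absolute value by $p\|\psi\|^2$. Taking a single nonzero $z_\alpha$ in (2) shows $\|Y_\alpha\|\le1$. So the last sum is also at most $p\|\psi\|^2$. ∎

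**Proposition 4.** $\Pi$ is an $\varepsilon$-embedding with probability at least $1-2/d$.

*Proof.* Put $F_b=\sum_{h(i)=b}\|u_i\|^2$. Its mean is $d/M\le L$ and its summands are at most $1$. By (T1), $\max_bF_b\le8L$ except with probability $M(e/8)^{8L}\le1/d$. Fix such an $h$.

For an output row $c$, write $i\sim c$ if $c$ lies in block $h(i)$. The random signs are indexed by pairs $\alpha=(c,i)$ with $i\sim c$. With $X_{ci}=e_cu_i^T$,
$$X:=\sqrt k\,\Pi U=\sum_\alpha\sigma_\alpha X_\alpha,\qquad\sum_\alpha X_\alpha^TX_\alpha=kI,\qquad\sum_\alpha X_\alpha X_\alpha^T\preceq8L\,I.$$

The family $(X_\alpha)$ satisfies (2), because
$$\Big|\sum_c\sum_{i,j\sim c}\langle u_i,z_{cj}\rangle\langle u_j,z_{ci}\rangle\Big|\le\sum_c\sum_{i,j\sim c}\langle u_i,z_{cj}\rangle^2\le\sum_\alpha\|z_\alpha\|^2.$$
The family $(X_\alpha^T)$ also satisfies (2). To see this, put $w_{cc'}=\sum_{i\sim c}z_{ci}(c')\,u_i$. The sum in (2) equals $\sum_{c,c'}\langle w_{cc'},w_{c'c}\rangle$. Its absolute value is at most $\sum\|w_{cc'}\|^2$, which is at most $\sum_\alpha\|z_\alpha\|^2$ since $\|U\|=1$.

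Multiplication by $X$ equals $\mathcal C+\mathcal D$, where $\mathcal C=\sum X_\alpha a_\alpha^*$ and $\mathcal D=\sum X_\alpha a_\alpha$. Set $p=2L$ and $\eta^2=14L/k\le1$. Apply Lemma 3 to $\mathcal C$ and to $\mathcal D^*=\sum X_\alpha^Ta_\alpha^*$. Since $\mathcal D$ does not increase degree, every $\psi$ of degree at most $p$ satisfies
$$\big|\|\mathcal C\psi\|^2-k\|\psi\|^2\big|\le\eta^2k\|\psi\|^2,\qquad\|\mathcal D\psi\|^2\le\eta^2k\|\psi\|^2.$$
For $Z=X^TX/k-I$ and such $\psi$, it follows that
$$|\langle\psi,Z\psi\rangle|\le\big(2\eta^2+2\eta\sqrt{1+\eta^2}\big)\|\psi\|^2\le5\eta\|\psi\|^2.$$
So the compression of the self-adjoint operator $Z$ to degree at most $p$ has norm at most $5\eta$.

Multiplication by $Z$ raises degree by at most $2$. Viewing the basis vectors $e_j$ as constant functions, we obtain
$$\mathbb E\operatorname{tr}Z^{2L}=\sum_{j=1}^d\|Z^Le_j\|^2\le d(5\eta)^{2L}.$$
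Markov's inequality gives $\Pr[\|Z\|>5e\eta]\le de^{-2L}\le1/d$. Finally, $5e\eta\le\varepsilon$. ∎

## 3. Very thin matrix products

We need to multiply very thin matrices with only polylogarithmic overhead, counting additions as well as multiplications. Such products have a long history [12] and are the subject of recent work [13]. We prove the exact form we need and make no priority claim for it.

The proof is a simultaneous triple product construction in the sense of Cohn, Kleinberg, Szegedy and Umans [14]. It keeps the group small by using nearly orthogonal directions, an idea from the Ruzsa–Szemerédi graphs of Fischer et al. [15].

**Lemma 5.** For every $q\ge4$ there are integers $c=(\log q)^{O(1)}$ and $K$, with $q^{10}\le K\le2^c$, such that $2^c$ times each of the following products can be computed with $qK(\log q)^{O(1)}$ operations $+,-,\times$ over any commutative ring:

1. a $q\times q$ matrix times a $q\times K$ matrix;
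2. a $q\times K$ matrix times a $K\times q$ matrix.

The straight-line programs can be constructed in expected time $2^{O(c)}$.

*Proof.* Let $r=\lceil\log_2(q+1)\rceil\ge3$, $Q=2^r$ and $N=Q/8$. Let $D=\Theta(r^5)$ be a sufficiently large power of two.

**Directions.** Choose random vectors $v_{i,s},w_{i,s}\in\{\pm1\}^D$ for $i\in[N]$ and $s\in[r]$. By Hoeffding's inequality and a union bound over at most $2^{4r}$ pairs, with probability at least $1/2$ all pairwise inner products have magnitude at most $D/(32r^2)$. Fix such a choice.

Let $G=\mathbb Z_{2D}^D$ and $2^c=|G|$. For $a,b\in\{0,1\}^r$, define the group elements
$$v_i(a)=\sum_sa_sv_{i,s},\qquad w_i(b)=\sum_sb_sw_{i,s}.$$

**Base points.** Put $\Delta=\lfloor D/(8r)\rfloor$. On the circle $\mathbb Z_{2D}$, the arcs
$$I_0=\{\Delta,\dots,D-\Delta-1\},\qquad I_1=I_0+D$$
are at distance $2\Delta+1$. Adding $D$ swaps them. With independent uniform offsets $\theta_{i,s},\theta'_{i,s}\in\mathbb Z_{2D}$, define
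$$f_{i,s}(\xi)=\langle v_{i,s},\xi\rangle+\theta_{i,s},\qquad f'_{i,s}(\xi)=\langle w_{i,s},\xi\rangle+\theta'_{i,s}.$$
Let $P_i$ consist of those $\xi\in G$ such that:

- all $2r$ values $f_{i,s}(\xi)$ and $f'_{i,s}(\xi)$ lie in $I_0$;
- for each $j\ne i$, some $f_{j,s}(\xi)$ lies in $I_1$ and some $f'_{j,s}(\xi)$ lies in $I_1$.

The sets $P_i$ are disjoint. For fixed $\xi$, all the values above are independent and uniform. The first condition has probability at least $Q^{-2}(1-\frac1{4r})^{2r}\ge1/(2Q^2)$. A given $r$-tuple avoids $I_1$ with probability at most $Q^{-1}(1+\frac1{4r})^r\le2/Q$. So the second condition has probability at least $1-4N/Q=1/2$. Therefore
$$\mathbb E\sum_i|P_i|\ge\frac{N|G|}{4Q^2}=\frac{|G|}{32Q}.$$

The sum never exceeds $|G|$. It is thus at least $K:=|G|/(64Q)$ with probability at least $1/(64Q)$. Resample the offsets until this happens, and choose a $K$-element set $P\subseteq\bigcup_iP_i$. For $\xi\in P$, let $i(\xi)$ be the index of the set containing it. Note that $K\ge q^{10}$, because $|G|\ge2^D$.

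**Claim.** Let $\xi\in P_i$, $\xi'\in P_j$ and $a\ne0$. If
$$\xi+v_i(a)+w_l(b')=\xi'+w_j(b)+v_l(a'),\tag{3}$$
then $i=j=l$, $a=a'$, $b=b'$ and $\xi=\xi'$.

Write $\approx$ for circular distance at most $2\Delta$. Pair (3) with $v_{p,s}$ or with $w_{p,s}$. Inner products between different directions contribute at most $4r\cdot D/(32r^2)\le2\Delta$ in total. Hence, for all $p$ and $s$,
$$f_{p,s}(\xi)+Da_s\mathbf 1_{p=i}\approx f_{p,s}(\xi')+Da'_s\mathbf 1_{p=l},\tag{4}$$
$$f'_{p,s}(\xi)+Db'_s\mathbf 1_{p=l}\approx f'_{p,s}(\xi')+Db_s\mathbf 1_{p=j}.\tag{5}$$

Suppose $i\ne j$. If $l\ne j$, then (4) with $p=j$ and a suitable $s$ relates a point of $I_1$ to a point of $I_0$, which is impossible. If $l\ne i$, then (5) with $p=i$ gives the same contradiction. One of these cases must occur, so $i=j$.

If now $l\ne i$, then (4) with $p=i$ and $a_s=1$ is impossible. So $l=i$. Equations (4) and (5) with $p=i$ then give $a=a'$ and $b=b'$, and (3) gives $\xi=\xi'$. This proves the claim.

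**The products.** Index the short dimensions by $q$ nonzero vectors of $\{0,1\}^r$, and the long dimension by $P$. Encode a $q\times K$ matrix $\Gamma$ in the group ring of $G$ as
$$\widehat\Gamma=\sum_{a,\xi}\Gamma_{a\xi}\,[\xi+v_{i(\xi)}(a)].$$

To compute $Z\Gamma$, multiply $\widehat\Gamma$ by $\sum_{l,a',b'}Z_{b'a'}[w_l(b')-v_l(a')]$. By the claim, the coefficient at $\xi'+w_{i(\xi')}(b)$ is $(Z\Gamma)_{b\xi'}$.

To compute $\Gamma Y$, multiply $\widehat\Gamma$ by $\sum_{\xi',b}Y_{\xi'b}[-\xi'-w_{i(\xi')}(b)]$. By the claim, the coefficient at $v_l(a')-w_l(b')$ is $\sum_{\xi\in P\cap P_l}\Gamma_{a'\xi}Y_{\xi b'}$. Summing over $l$ gives $(\Gamma Y)_{a'b'}$.

**Cost.** Each product needs one convolution on $G$. Adjoin a variable $z$ with $z^D=-1$. Since $D$ is a power of two, $\sum_{j=0}^{2D-1}z^{jm}=0$ whenever $2D\nmid m$. So two Fourier transforms with root $z$, a pointwise product and an unnormalized inverse transform compute $|G|$ times the convolution. Transforming naively, one axis at a time, costs $O(D^3|G|)=O(r^{15}qK)$ operations in the original ring. ∎

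## 4. Proof of Theorem 1

Proposition 4 gives the embedding guarantee. It remains to compute $\sqrt k\,\Pi A$.

Bucket the nonzeros $A_{ij}$ by the key $(h(i),j)$. This takes time $O(\mathrm{nnz}(A)+Md)$ and produces $Md$ lists. For each list we must compute $\sum_iA_{ij}g_i\in\mathbb R^k$.

### (a) Real entries

We cut the work into matrix–vector products so small that the same matrix recurs many times, as in the Four Russians method. We then process all products with the same matrix together.

Let $q=\lfloor\frac12\sqrt{\log_2d}\rfloor$, so $k=O(q^2)$. Cut each list into groups of $q$ entries, padding with zero entries that carry arbitrary sign vectors. Cut the $k$ output coordinates into $O(q)$ strips of length $q$, padding the last strip.

A group and a strip define a *task*: multiply a $q\times q$ sign matrix, called its *type*, by a real vector. The number of tasks is
$$T=O\big((\mathrm{nnz}(A)/q+Md)\,q\big)=O(\mathrm{nnz}(A)+Mdq).$$

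Store each strip of each $g_i$ as a $q$-bit word. A type has $q^2\le\frac14\log_2d$ bits and can be assembled in $O(q)$ word operations. There are at most $d^{1/4}$ types.

Bucket the tasks by type and pad each bucket to a multiple of $K$. Each set of $K$ tasks of one type is a product of the first kind in Lemma 5. Compute these products, divide by $2^c$, and add each result to its place in the output. The total time is
$$(T+d^{1/4}K)\,q\,(\log q)^{O(1)}.$$
Since $K=d^{o(1)}$ and $Mdq^2=O(d^2)$, this is $(\mathrm{nnz}(A)\sqrt{\log d}+d^2)(\log\log d)^{O(1)}$.

### (b) Integer entries

By treating positive and negative entries separately, assume all entries are nonnegative. Choose a power of two $q=\Theta(\log d)$ such that $q>k$ and all entries are below $2^q$. Let $\gamma_i\in\{0,1\}^q$ be $(g_i+\mathbf 1)/2$ followed by ones. The last coordinate of $\sum_iA_{ij}\gamma_i$ is $\sum_iA_{ij}$, so this vector determines $\sum_iA_{ij}g_i$ in $O(q)$ operations.

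Cut each list into padded batches of $K$ entries. There are at most $\mathrm{nnz}(A)/K+Md$ batches. For one batch, let $\Gamma\in\{0,1\}^{q\times K}$ have the columns $\gamma_i$. Let the rows of $Y\in\{0,1\}^{K\times q}$ be the binary expansions of the entries. The batch contributes
$$\Gamma Y\,(1,2,\dots,2^{q-1})^T.$$

The entries of $\Gamma Y$ are at most $K\le2^c$. We can therefore run the second program of Lemma 5 modulo $2^{2c+1}$ and discard the low $c$ bits. Each ring operation takes $O(c^2)$ Boolean gates. This gives a single Boolean circuit of size $qK(\log q)^{O(1)}$ that computes $\Gamma Y$ for any batch.

Evaluate this circuit on $q$ batches at once by bit-slicing: each wire holds a $q$-bit word, with one bit per batch. The costs for these $q$ batches are:

- **Gates.** Each takes $O(1)$ word operations.
- **Input.** We transpose $2K$ bit matrices of size $q\times q$. Each takes $O(q\log q)$ operations by the standard recursive block swaps with shifts and masks.
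- **Output.** Extracting the results bit by bit and forming the weighted sums takes $O(q^3c)=O(qK)$ operations.

So $q$ batches cost $qK(\log q)^{O(1)}$ operations. The total is
$$(\mathrm{nnz}(A)+MdK+qK)(\log q)^{O(1)}+2^{O(c)}.$$
Since $K\le2^c$ and $c=(\log\log d)^{O(1)}$, this is the stated bound. ∎

## 5. Proof of Theorem 2(a)

The algorithm repeatedly mixes coordinates within small blocks and discards half of them. Randomized Hadamard mixing is due to Ailon and Chazelle [16], and a block version appears in [17]. The first lemma shows that halving loses no logarithmic factor when every small set of rows has small norm.

**Lemma 6 (halving).** Let a matrix with $d$ orthonormal columns have rows $x_1,y_1,\dots,x_N,y_N$. Suppose every submatrix of at most $2p$ rows has squared operator norm at most $\kappa$. Independently keep one random row from each pair $(x_i,y_i)$, scaled by $\sqrt2$. With probability at least $1-de^{-2p}$, the resulting Gram matrix is within $2e\sqrt\kappa$ of $I$.

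*Proof.* The error is $Z=\sum_i\sigma_iT_i$, where $T_i=x_ix_i^T-y_iy_i^T$. In the notation of Section 2, $Z=\mathcal C+\mathcal C^*$ with $\mathcal C=\sum_iT_ia_i^*$.

For $|S|\le p$, the coefficient $(\mathcal C\psi)_S=\sum_{i\in S}T_i\psi_{S\setminus i}$ is a linear combination of at most $2p$ rows. Hence
$$\|(\mathcal C\psi)_S\|^2\le\kappa\sum_{i\in S}\big(\langle x_i,\psi_{S\setminus i}\rangle^2+\langle y_i,\psi_{S\setminus i}\rangle^2\big).$$
Sum over $S$ and use $\sum_i(x_ix_i^T+y_iy_i^T)=I$. This gives $\|\mathcal C\psi\|^2\le\kappa\|\psi\|^2$ for $\psi$ of degree below $p$. The same bound holds for $\mathcal C^*$ by duality, since $\mathcal C^*$ lowers degree.

Thus $\mathbb E\operatorname{tr}Z^{2p}=\sum_j\|Z^pe_j\|^2\le d(2\sqrt\kappa)^{2p}$. Markov's inequality completes the proof. ∎

**Lemma 7 (mixing).** Let $B\mid n$ be a power of two, and let $H_B$ be the orthogonal Walsh–Hadamard matrix. Put $W=(I\otimes H_B)\operatorname{diag}(\sigma)P$, where $P$ is a uniform permutation matrix. Let $\rho=d/n$. With probability at least $1-8n^2e^{-\tau}$, every entry of $WUU^TW^T-\rho I$ is
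$$O\big(\sqrt{\tau\rho/B}+\tau/B\big).$$

*Proof.* Let $Q=PUU^TP^T$, an orthogonal projection. Its diagonal is a random permutation of numbers in $[0,1]$ with mean $\rho$. Bernstein's inequality holds for sampling without replacement [18]. So, for any fixed set $J$, with probability at least $1-2e^{-\tau}$,
$$\Big|\sum_{i\in J}Q_{ii}-\rho|J|\Big|=O\big(\sqrt{\tau\rho|J|}+\tau\big).\tag{6}$$

Let $x,y$ be two rows of $I\otimes H_B$. The corresponding entry of $WUU^TW^T$ is $\sigma^TT\sigma$, where $T=\operatorname{diag}(x)\,Q\operatorname{diag}(y)$.

Each $x_iy_i$ is $0$ or $\pm1/B$. Apply (6) to the set where it is positive and to the set where it is negative. This gives
$$\operatorname{tr}T=\rho\langle x,y\rangle+O\big(\sqrt{\tau\rho/B}+\tau/B\big).$$
Also $\|T\|\le1/B$. Using $\sum_jQ_{ij}^2=Q_{ii}$, and (6) on the support of $x$, we get $\|T\|_F^2=O((B\rho+\tau)/B^2)$. Now apply (T3) and take a union bound over $x,y$. ∎

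**The algorithm.** If $n$ exceeds a suitable $O(d^2/(\varepsilon^2\delta))$, first apply (T4) with error $\varepsilon/4$ and failure probability $\delta/2$. Pad the dimension to a power of two $n_0\le2n$. Then $\log n_0=O(\Lambda)$.

For a large constant $C$, let $m=C(d+\Lambda^3)/\varepsilon^2$, and let $B_*$ be the least power of two above $C\Lambda^3/\varepsilon^2$. For $j=0,1,\dots$, while $n_j=n_0/2^j>m$, do the following with fresh randomness:

1. Mix as in Lemma 7, with block size $B_j=\min(n_j,2^jB_*)$.
2. Halve as in Lemma 6.

The output has at most $m$ coordinates. The time per vector is
$$O\Big(n+\sum_j2^{-j}n_0(j+\log B_*)\Big)=O(n\log(\Lambda/\varepsilon)).$$

**Correctness.** In round $j$, apply both lemmas to an orthonormal basis of the current subspace. Choose $p,\tau=\Theta(\Lambda)$ so that the round fails with probability at most $\delta/(2n_0)$. By Lemma 7 and Gershgorin's theorem, Lemma 6 applies with
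$$\kappa=\frac d{n_j}+O\Big(\Lambda\sqrt{\frac{\Lambda d}{n_jB_j}}+\frac{\Lambda^2}{B_j}\Big)=O\Big(\frac d{n_j}+\frac{\Lambda^3}{B_j}\Big).$$
The error in round $j$ is therefore
$$\varepsilon_j=O\Big(\sqrt{(d+\Lambda^3)/n_j}+\sqrt{\Lambda^3/(2^jB_*)}\Big).$$
Both terms sum geometrically, so $\sum_j\varepsilon_j=O(\varepsilon/\sqrt C)\le\varepsilon/4$. Including CountSketch, squared norms change by a factor in $[1-\varepsilon/2,e^{\varepsilon/2}]$. The total failure probability is at most $\delta$. ∎

## 6. Proof of Theorem 2(b)

We add a first stage that costs two additions per coordinate. It shrinks the dimension enough that Theorem 2(a) then costs $o(n)$. All asymptotics are as $d\to\infty$. Put
$$\ell=\ln\ln d,\qquad\lambda=\ell^{-1/3},\qquad t=\lceil\ell^{1/4}\rceil,\qquad\nu=\lceil L^{1/4}\rceil.$$

### An incoherent matrix with two additions per coordinate

We write nearly orthogonal vectors as differences of a much smaller collection of vectors. The construction uses the $\mathbb Z_2$-homology cover of a graph of large girth, a tool from metric embedding theory [19]. It also uses the mailman algorithm of Liberty and Zucker [20].

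**Lemma 8.** In expected time $d^{o(1)}$ one can construct $\Phi\in\mathbb R^{k\times B}$ such that:

- $2^\nu\le B\le e^{O(\sqrt L)}$ and $k\le\sqrt B$;
- every entry of $\Phi^T\Phi-I$ has magnitude at most $\lambda$;
- any linear combination of $s$ columns can be computed in $2s+o(B)$ arithmetic operations.

*Proof.* **The graph.** Let $g=\lceil\sqrt\ell\rceil$ and $\Delta=\lfloor(\nu/2)^{1/g}\rfloor=e^{\Theta(\sqrt\ell)}$. Start with a set $V$ of $\nu$ isolated vertices. While two vertices of degree below $\Delta$ are at distance at least $g$, join them.

At the end, the vertices of degree below $\Delta$ lie in one ball of radius $g-1$. There are thus at most $\Delta^g\le\nu/2$ of them. Add bridges to make the graph connected. The resulting graph $(V,E)$ has girth greater than $g$, and $R:=|E|/\nu\ge\Delta/4$. In particular, $\lambda^{-4}=o(R)$.

**The cover.** Let $\partial:\mathbb F_2^E\to\mathbb F_2^V$ be the boundary map, and fix a root $v_0$. Define
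$$X=\{x\in\mathbb F_2^E:\partial x=1_{v_0}+1_v\text{ for some }v\in V\}.$$
By connectivity, each $v$ contributes $2^{|E|-\nu+1}$ elements.

Designate one endpoint $u(e)$ of each edge $e$. Index the columns of $\Phi$ by the pairs $(x,e)$ with $\partial x=1_{v_0}+1_{u(e)}$. For such a pair, both $x$ and $x+1_e$ lie in $X$. The number of columns is $B=R|X|$, and $2^\nu\le B\le\nu^22^{\nu^2}$.

**The rows.** Let $S\subseteq E$ contain each edge independently with probability $\lambda/2$. Put $\chi_S(x)=(-1)^{\sum_{f\in S}x_f}$ and
$$\varphi_{x,e}(S)=\frac{\chi_S(x)-\chi_S(x+1_e)}{\sqrt{2\lambda}}=\sqrt{2/\lambda}\;\chi_S(x)\mathbf 1_{e\in S}.$$
Then $\mathbb E\varphi_{x,e}^2=1$. Two distinct columns have small correlation:

- If $e\ne e'$, then $|\mathbb E\varphi_{x,e}\varphi_{x',e'}|\le(2/\lambda)(\lambda/2)^2=\lambda/2$.
- If $e=e'$ and $x\ne x'$, then $x+x'$ is a nonzero element of the cycle space. It contains at least $g$ edges other than $e$. Hence $|\mathbb E\varphi_{x,e}\varphi_{x',e}|\le(1-\lambda)^g\le\lambda/2$.

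Take $k=\lceil128\lambda^{-4}\ln B\rceil$ independent sets $S_j$, and define $\Phi_{j,(x,e)}=\varphi_{x,e}(S_j)/\sqrt k$. Products of two features are bounded by $2/\lambda$. By Hoeffding's inequality, all entries of $\Phi^T\Phi$ are within $\lambda/2$ of their means except with probability $2B^{-2}$. Check this and resample if necessary. Since $\lambda^{-4}\le R\le\nu\le\log_2B$, we have $k=O(\log^2B)\le\sqrt B$.

**Multiplication.** Keep a vector of accumulators $y\in\mathbb R^X$. Add the coefficient of column $(x,e)$ to $y_x$, and subtract it from $y_{x+1_e}$. This takes $2s$ operations. It remains to multiply $y$ by the $k\times|X|$ sign matrix $(\chi_{S_j}(x))$ and rescale.

Cut this matrix into $O(\lambda^{-4})$ strips of $w=\lfloor\log_2|X|\rfloor$ rows. Within a strip, first sum the entries of $y$ whose columns have the same sign pattern. What remains is multiplication by the $w\times2^w$ matrix of all sign patterns. This costs $O(2^w)$: compute the first output directly, merge the pairs of patterns that differ only in their first sign, and recurse. The total over all strips is $O(\lambda^{-4}|X|)=O(\lambda^{-4}B/R)=o(B)$. ∎

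### From incoherence to an embedding

As in Clarkson and Woodruff [11], we separate heavy and light rows. Call $i$ *heavy* if $\|u_i\|^2>L^{-6}$, and *light* otherwise. There are at most $dL^6$ heavy indices.

**Lemma 9.** Let $h:[n]\to[M]$ be uniformly random, where $M\ge dL^9$ and $Mk\le d^3$. Let $\pi_i\in\mathbb R^k$ be functions of $h$ with $|\|\pi_i\|^2-1|\le\eta\le1$. Suppose that, with probability $1-o(1)$, for every block $b$ the Gram matrix of
$$(\pi_i: i\text{ heavy},\ h(i)=b)$$
is within $\eta$ of $I$ in operator norm. Then the matrix $\Pi$ with columns $\sigma_i\,e_{h(i)}\otimes\pi_i$ is an $(\eta+o(1))$-embedding with probability $1-o(1)$.

*Proof.* Let $\mathcal O$ be the set of blocks that contain a heavy index. With probability $1-o(1)$,
$$\max_b\sum_{i\text{ light},\,h(i)=b}\|u_i\|^2\le L^{-4},\qquad\Big\|\sum_{i\text{ light},\,h(i)\in\mathcal O}u_iu_i^T\Big\|\le L^{-2}.\tag{7}$$
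Both bounds follow from (T1) with $R=L^{-6}$. For the first, the mean in each block is at most $L^{-9}$. For the second, condition on the blocks of the heavy indices. Each light index then lands in $\mathcal O$ independently with probability at most $L^{-3}$.

Fix an $h$ that satisfies (7) and the Gram matrix hypothesis. Write $\Pi U=H+Y$, the contributions of the heavy and light indices. Let $Y_b$ be block $b$ of $Y$.

*Heavy part.* The matrix $H^TH$ lies between $(1\pm\eta)\sum_{\text{heavy}}u_iu_i^T$ in the semidefinite order. In particular, $\|H\|^2\le2$.

*Cross term.* We have $H^TY=H^TY_{\mathcal O}$, where $Y_{\mathcal O}$ retains only the blocks in $\mathcal O$. By (7), $Y_{\mathcal O}$ is a sign series with $v\le2L^{-2}$. By (T2), $\mathbb E\|H^TY\|=O(L^{-1/2})$.

*Light part.* The mean $\Sigma=\mathbb EY^TY=\sum_{\text{light}}\|\pi_i\|^2u_iu_i^T$ lies between $(1\pm\eta)\sum_{\text{light}}u_iu_i^T$. The $Y_b$ are independent sign series with $v\le2L^{-4}$, so $\mathbb E\max_b\|Y_b\|^2=O(L^{-3})$.

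Let $\beta=\mathbb E\|Y^TY-\Sigma\|$. Symmetrization over the blocks, (T2) and Cauchy–Schwarz give
$$\beta\le O(\sqrt L)\,\mathbb E\Big\|\sum_b(Y_b^TY_b)^2\Big\|^{1/2}\le O(\sqrt L)\,\mathbb E\Big[\max_b\|Y_b\|\cdot\|Y^TY\|^{1/2}\Big]\le O(1/L)\sqrt{2+\beta}.$$
Hence $\beta=O(1/L)$. Add the three parts and apply Markov's inequality. ∎

### The algorithm

Let $n_*=B\,d^{1+4/t}L^9=d^{1+O(1/t)}$. Every use of Theorem 2(a) or (T4) below has error $\varepsilon/3$ and failure probability $1/L$.

**If $n\le n_*$,** use Theorem 2(a). The cost is $O(n_*\ell)=d^{1+O(1/t)}$.

**If $n\ge d^3$,** use CountSketch and then Theorem 2(a). The cost is $n+O(d^2L\ell)=(1+o(1))n$.

**Otherwise,** hash the coordinates into $M=\lceil2n/B\rceil\ge d^{1+4/t}L^9$ blocks. Then $Mk\le3n/\sqrt B\le d^3$. Within each block, assign the columns of $\Phi$ to the coordinates in order, reusing columns only if the block has more than $B$ coordinates. Let $\pi_i$ be the column assigned to $i$.

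Some block has more than $B$ coordinates with probability at most $Me^{-B/6}=o(1)$. Some block has $t$ or more heavy indices with probability at most
$$M(dL^6/M)^t\le d^3\cdot d^{-4}.$$
Outside these events, Gershgorin's theorem gives the hypothesis of Lemma 9 with $\eta=\lambda t=o(1)$. So the matrix of Lemma 9 is an $o(1)$-embedding with probability $1-o(1)$.

By Lemma 8, applying this matrix costs $2n+M\cdot o(B)=(2+o(1))n$ operations. The signs $\sigma_i$ are free, since they only swap the two accumulators.

Finally, apply Theorem 2(a) to the $Mk$ output coordinates. This costs $O(n\ell/\sqrt B)=o(n)$ and leaves $O(d/\varepsilon^2)$ rows. ∎
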